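\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\cat}{\textup{CAT(0)}}
\newcommand{\C}{\mathcal{C}^1}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Cubulating by majority vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without ultrafilters, that a space with walls
embeds in a median graph which it spans.
\end{abstract}

\subjclass[2020]{20F65, 05C12}
\keywords{Space with walls, median graph, median hull, CAT(0) cube complex}

\maketitle

\section{Introduction}

\noindent Spaces with walls, due to Haglund and Paulin \cite{HP98}, are a
standard source of group actions on $\cat$ cube complexes. The passage
from walls to cubes goes back to Sageev \cite{Sag95} and Roller \cite{Ro},
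and it was carried out for spaces with walls by Nica \cite{Nic04} and,
independently, by Chatterji and Niblo \cite{CN05}. Since median graphs are
exactly the 1--skeletons of $\cat$ cube complexes
\cite[Thm.~6.1]{Che00}, the task is to produce a median graph. This note
gives a simpler proof of Nica's theorem to that effect.

The usual construction takes as vertices the almost principal
ultrafilters of halfspaces, and it then calls for three separate
arguments. Paths are built by reversing suitably chosen minimal
halfspaces, one at a time \cite[Lem.~4.3]{Nic04} (see also \cite{CN05},
\cite[Prop.~3.8]{HW14}). The halfspaces of the resulting graph are
determined \cite[Prop.~4.6]{Nic04}. Lastly, the original points are shown
to generate the graph under medians \cite[Prop.~4.9]{Nic04}; the later
proof of this step in \cite[Prop.~2.10]{GGT} relies on a general
description of median hulls.

We go the other way, and begin with generation:
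\[
\begin{CD}
\text{space with walls} @>{\text{majority}}>> \text{median space}
@>{\text{Lemma \ref{key}}}>> \text{median graph}
\end{CD}
\]
Each point chooses a side of each wall, and we close this set of choices
under majority vote. The third argument is thereby unnecessary. The first
two are both replaced by a single lemma with a three-line proof. The
ordering of halfspaces by inclusion plays no role, and no outside result
is used.

The statement we prove is:

\begin{thmn}[Nica]
Every space with walls $X$ admits an injective morphism of spaces with
walls $\sigma\colon X\to\C(X)$ into a connected median graph spanned by
$\sigma(X)$: no proper set of vertices containing $\sigma(X)$ is closed
under medians, and no proper isometric subgraph containing $\sigma(X)$ is
median. Moreover, $\sigma$ is isometric for the wall metric, and it
induces a bijection on walls.
\end{thmn}

The spanning clause is phrased in \cite{Nic04} in terms of subgraphs,
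with no qualifier. What is proved there, and here, is generation under
medians. For arbitrary subgraphs the clause would be false, as
Example~\ref{ex} shows.

Sections 2 and 3 contain the definitions and the lemma. The theorem is
proved in Section 4. We then add two complements, not needed for the
theorem: the construction is functorial, and it gives the same graph as
the ultrafilter construction.

The ingredients have a history. Closing a finite set of binary sequences
under majority is how median networks arise in phylogenetics; see
\cite{BMR00}, \cite{BHM02}. Lemma~\ref{key} is well known: it is the base
case in the proof of \cite[Prop.~3.6]{Nic04}, and it appears for median
graphs in \cite[\S2.3]{CPTT}. The closest precedent for our connectivity
step is a criterion of Fioravanti \cite[Lem.~4.20]{Fio}: a median
subalgebra of a $\cat$ cube complex is edge-connected if and only if
distinct halfspaces that cut it have distinct traces on it. His proof
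invokes the cubulation of discrete median algebras. Our contribution is
the observation that Lemma~\ref{key}, applied to the majority closure
before any graph is available, is enough for the whole theorem.

\section{Spaces with walls}

\noindent We follow the conventions of \cite{Nic04}.

\begin{defn}
A \emph{wall} of a nonempty set $X$ is a pair $\{A,A^c\}$ of
complementary subsets, its \emph{halfspaces}. It \emph{separates} $x$ and
$y$ if $A$ contains exactly one of them. A \emph{space with walls} is a
nonempty set $X$ with a set of walls, $\{\emptyset,X\}$ among them, such
that the number $d_w(x,y)$ of walls separating $x$ and $y$ is finite and
positive whenever $x\neq y$. The function $d_w$ is the \emph{wall
metric}. A map between spaces with walls is a \emph{morphism} if preimages
of halfspaces are halfspaces.
\end{defn}

\begin{defn}
An \emph{orientation} of a space with walls is a set of halfspaces
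containing exactly one halfspace of each wall. The \emph{majority} of
three orientations is the orientation
\[
m(u,v,w)=(u\cap v)\cup(v\cap w)\cup(w\cap u),
\]
which chooses on each wall the side chosen by at least two of $u,v,w$.
\end{defn}

No compatibility between different walls is required. Let
$d(u,v)=|u\setminus v|$ be the number, possibly infinite, of walls on
which the orientations $u$ and $v$ disagree. For any third orientation
$z$ we have
\begin{equation}\label{count}
d(u,z)+d(z,v)=d(u,v)+2\,\big|(u\cap v)\setminus z\big|.
\end{equation}
Indeed, a wall on which $u$ and $v$ disagree contributes $1$ to both
sides. A wall on which they agree contributes $0$ to both sides if $z$
agrees with them, and $2$ otherwise.

The halfspaces containing a point $x$ form an orientation $\sigma_x$, and
$d(\sigma_x,\sigma_y)=d_w(x,y)$.

\section{Median graphs}

\noindent Our graph will first appear as a metric space, so we give the
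definitions in that setting.

\begin{defn}
In a metric space, the \emph{interval} $[u,v]$ is the set of points $z$
with $d(u,z)+d(z,v)=d(u,v)$. A subset is \emph{convex} if it contains the
interval between any two of its points, and it is a \emph{halfspace} if
it and its complement are convex. The space is \emph{median} if, for all
$u,v,w$, the set $[u,v]\cap[v,w]\cap[w,u]$ consists of a single point
$m(u,v,w)$, the \emph{median}.

A \emph{median graph} is a connected simplicial graph whose vertex set is
median for the path metric. Its walls are the pairs of complementary
halfspaces.
\end{defn}

\begin{lem}\label{key}
If two points of a median space satisfy $[u,v]=\{u,v\}$, then at most one
halfspace contains $u$ but not $v$.
\end{lem}

\begin{proof}
Let $H$ be such a halfspace. For every $z$, the point $m(u,v,z)$ is
either $u$ or $v$. It lies in $[u,z]\subseteq H$ if $z\in H$, and in
$[v,z]\subseteq H^c$ if $z\notin H$. Hence $H=\{z: m(u,v,z)=u\}$.
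\end{proof}

\section{From majorities to median graphs}

\noindent Here is the theorem again, with the construction spelled out.

\begin{thm}\label{main}
Let $X$ be a space with walls, and let $M$ be the smallest set of
orientations that contains every $\sigma_x$ and is closed under majority.
Let $\C(X)$ be the graph on $M$ in which $u$ and $v$ are adjacent when
$d(u,v)=1$. Then $\C(X)$ is a connected median graph and a space with
walls, and $\sigma\colon x\mapsto\sigma_x$ is an injective morphism of
spaces with walls whose image spans $\C(X)$. Moreover, $\sigma$ is
isometric and induces a bijection on walls.
\end{thm}

\begin{proof}
\emph{Step 1: $(M,d)$ is a median space.} Fix $o\in X$. The orientations
at finite distance from $\sigma_o$ include every $\sigma_x$, and they are
closed under majority because $m(u,v,w)\subseteq u\cup v$. So they
include all of $M$. By \eqref{count}, $d$ is a metric on $M$, with
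intervals
\[
[u,v]=\{z\in M: u\cap v\subseteq z\}.
\]
The only orientation containing $u\cap v$, $v\cap w$ and $w\cap u$ is the
majority of $u,v,w$, which belongs to $M$. Thus $M$ is median, and its
median is the majority.

For a halfspace $A$ of $X$, put $H_A=\{u\in M: A\in u\}$. This set is
convex by the description of intervals, and so is its complement
$H_{A^c}$. Hence $H_A$ is a halfspace of $M$. Since
\begin{equation}\label{trace}
\sigma^{-1}(H_A)=A,
\end{equation}
distinct halfspaces of $X$ give distinct halfspaces of $M$.

\smallskip
\emph{Step 2: $d$ is the path metric of $\C(X)$.} We join distinct
$u,v\in M$ by a path of length $d(u,v)$, by induction on $d(u,v)$; the
triangle inequality rules out shorter paths. If $[u,v]$ contains a third
point $z$, concatenate the paths from $u$ to $z$ and from $z$ to $v$. If
not, then Lemma~\ref{key} applies. The $H_A$ with $A\in u\setminus v$ are
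$d(u,v)$ distinct halfspaces containing $u$ but not $v$, so $d(u,v)=1$
and $uv$ is an edge. Therefore $\C(X)$ is a connected median graph.

\smallskip
\emph{Step 3: every halfspace $H$ of $M$ is some $H_A$.} Every element of
$M$ contains $X$, as this holds for each $\sigma_x$ and passes to
majorities. So $M=H_X$ and $\emptyset=H_\emptyset$. For any other $H$,
connectivity provides an edge $uv$ with $u\in H$ and $v\notin H$. Then
$[u,v]=\{u,v\}$ and $u\setminus v=\{A\}$ for some $A$, so $H=H_A$ by
Lemma~\ref{key}.

\smallskip
The walls of $\C(X)$ thus correspond bijectively to those of $X$, and
exactly $d(u,v)$ of them separate $u$ from $v$. So $\C(X)$ is a space
with walls, and $\sigma$ is a morphism by \eqref{trace}. It is isometric,
hence injective, because $d(\sigma_x,\sigma_y)=d_w(x,y)$.

By the definition of $M$, no proper subset containing $\sigma(X)$ is
closed under medians. If an isometric subgraph containing $\sigma(X)$ is
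median, then its medians are medians in $\C(X)$. It therefore has all the
vertices and, being isometric, all the edges.
\end{proof}

We turn to the two complements. The first is \cite[Prop.~4.11]{Nic04}. We
use the same formula for the extension, but there is no longer any
finiteness condition to verify.

\begin{prop}
For every morphism of spaces with walls $f\colon X\to X'$, there is a
unique median-preserving map $f_*\colon\C(X)\to\C(X')$ such that
$f_*(\sigma_x)=\sigma_{f(x)}$ for all $x\in X$.
\end{prop}

\begin{proof}
For an orientation $u$ of $X$, let $f_*(u)$ consist of the halfspaces
$A'$ of $X'$ with $f^{-1}(A')\in u$. This is an orientation of $X'$. The
map $f_*$ commutes with majority and sends $\sigma_x$ to $\sigma_{f(x)}$.
So the vertices of $\C(X)$ that it sends into $\C(X')$ form a set which
contains $\sigma(X)$ and is closed under medians, and this set must be
everything. Uniqueness follows in the same way, by considering the set on
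which two such maps agree.
\end{proof}

An automorphism $g$ of $X$ gives $g_*(u)=\{gA:A\in u\}$, which preserves
$d$. A group acting on the space with walls $X$ therefore acts on $\C(X)$
by graph automorphisms, and $\sigma$ is equivariant.

An orientation $\omega$ is an \emph{ultrafilter} if it is upward closed:
a halfspace containing a member of $\omega$ belongs to $\omega$. It is
\emph{almost principal} if it is at finite distance from the $\sigma_x$.
The graph in \cite{Nic04} has the almost principal ultrafilters as
vertices, with the same rule for adjacency as ours. The next proof adapts
the nearest-point argument of \cite[Prop.~4.9]{Nic04}.

\begin{prop}
The vertices of $\C(X)$ are the almost principal ultrafilters.
\end{prop}

\begin{proof}
Each $\sigma_x$ is upward closed, and this property passes to majorities.
Together with Step 1, this shows that every vertex is an almost principal
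ultrafilter.

Conversely, let $\omega$ be an almost principal ultrafilter, and choose
$u\in M$ nearest to $\omega$. Suppose that some $A$ lies in
$\omega\setminus u$. Then $A\neq\emptyset$, for otherwise $\omega$ would
contain both $\emptyset$ and $X$. So we may choose $v\in H_A$ nearest to
$u$. For each $x\in A$, the point $m(u,v,\sigma_x)$ lies in
$H_A\cap[u,v]$, hence equals $v$, and so
$v\setminus u\subseteq\sigma_x$. Every $B\in v\setminus u$ therefore
contains $A$, and so belongs to $\omega$. Thus $v$ agrees with $\omega$
wherever it disagrees with $u$. As $v\neq u$, we get
$d(v,\omega)<d(u,\omega)$, a contradiction. Hence $\omega=u$.
\end{proof}

\begin{ex}\label{ex}
The word ``isometric'' cannot be dropped from the spanning clause,
whatever graph is used. A connected graph has a spanning tree, and trees
are median, so the unqualified clause would force the graph to be a tree.
Take $X=\{0,1\}^2$, with the two coordinate walls and the trivial one.
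Under an injective morphism to a tree, both coordinate walls would be
preimages of walls. This is impossible: any two walls of a tree have a
pair of disjoint sides, and the coordinate walls do not.

Nor can ``isometric'' be replaced by ``induced''. Let $X$ be the grid
$\{0,1,2\}\times\{0,1\}$ with the point $(1,0)$ removed, with the three
walls cut out by the coordinates and the trivial one. The missing point
is the majority of $(0,0)$, $(2,0)$ and $(1,1)$, so $\C(X)$ is the full
grid. The five points of $X$ induce a path in it, which is a proper
subgraph and a median graph in its own right.
\end{ex}

\end{document}
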